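\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[XCF on a solid torus by averaging]{Cross curvature flow on a solid torus:\\ a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeBlois, Knopf, and Young studied cross curvature flow of rotationally
symmetric, negatively curved metrics on a solid torus. We give short proofs of
their curvature estimates and their integral monotonicity. The key fact is
that one sectional curvature is a weighted average of the other two. We also
prove existence and uniqueness for all time when the metric is required to
evolve by scaling along the boundary. The original boundary condition
prescribes the scale factor as well. We show that this is in general one
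condition too many, and that whenever the original problem has a solution, the
solution exists for all time.
\end{abstract}
\maketitle

\section{Introduction}

This note simplifies the analysis, due to DeBlois, Knopf, and Young
\cite{DKY}, of cross curvature flow (\textsc{xcf}) on a negatively curved solid
torus. Their initial metrics come from the Gromov--Thurston $2\pi$-Theorem.
Their main result is that the flow keeps the curvature negative, with explicit
bounds, and hence exists for all time.

The flow was defined by Chow and Hamilton \cite{CH}. In a frame where the
Einstein tensor has positive eigenvalues $\alpha,\beta,\gamma$, it reads
\[
\partial_tG=2\operatorname{diag}(\beta\gamma,\alpha\gamma,\alpha\beta).
\]
They conjectured that on a closed manifold it converges, after rescaling, to a
hyperbolic metric, and they found a monotone integral $J$ that measures the
failure of the curvature to be constant. Short-time existence on closed
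manifolds is treated in \cite{CH,Buck}, and stability of hyperbolic metrics in
\cite{KY}. Ma and Chen \cite{MC} obtained global solutions on square torus
bundles, and Ma and Liu \cite{ML} discuss short-time existence in the presence
of a boundary. For a survey, see \cite{BIS}.

We prove all of the curvature estimates of \cite[Theorem 5]{DKY}, one of them
with a better exponent, and the monotonicity of $J$ from
\cite[Theorem 6]{DKY}. (Theorem numbers refer to the arXiv version.) Our
hypotheses are weaker, and these proofs use only calculus. We then deduce
long-time existence from general parabolic theory. No result of \cite{DKY} is
assumed.

One assertion of \cite{DKY} needs correction. There all three coefficients of
the metric are prescribed on the boundary, although the flow has only two
parabolic unknowns. We show that for a dense set of $2\pi$-metrics this problem
has no solution that is smooth for positive time. So the existence statements
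\cite[Theorems 2 and 4]{DKY}, read literally, cannot be proved. We prove two
statements in their place. If the scale factor on the boundary is left free,
there is always a unique solution, defined for all time. If the original problem
has a solution for a short time, then it has one for all time.

We recall the initial metrics in \S\ref{Dehn} and explain the method in
\S\ref{Method}. The evolution equations are derived in \S\ref{Setup}. The
theorems are stated in \S\ref{Summary} and proved in \S\ref{Proofs}.

\section{Dehn filling and $2\pi$-metrics}\label{Dehn}

Let $M=D^2\times S^1$, with polar coordinates $r\in[0,1]$ and
$\mu\in\mathbb R/2\pi\mathbb Z$ on $D^2$ and a coordinate $\lambda$ on $S^1$. A
metric on $M$ is \emph{rotationally symmetric} if it has the form
\[
G=f(r)^2\,d\mu^2+g(r)^2\,d\lambda^2+h(r)^2\,dr^2 .
\]
Let $s$ be the distance from the \emph{core} $\{r=0\}$, so that
$\partial_s=h^{-1}\partial_r$. Smoothness at the core means that $f$ is odd and
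$g$ is even in $s$, with $f_s(0)=1$ and $g(0)>0$. (Our $f$ is that of
\cite{DKY} divided by $2\pi$.)

\begin{definition}
A \emph{$2\pi$-metric} is a smooth rotationally symmetric metric on $M$ with
negative sectional curvature such that $f_s=f$ and $g_s=g$ near $\partial M$.
\end{definition}

Near its boundary, such a metric is part of a hyperbolic cusp, so it can be
glued into a truncated cusped manifold. Gromov and Thurston showed that
$2\pi$-metrics exist whenever the prescribed meridian is longer than $2\pi$; see
\cite[Theorem 9]{BH}. The corresponding Dehn fillings are therefore negatively
curved.

\section{Description of the method}\label{Method}

Let $\alpha$ be minus the sectional curvature tangent to the tori
$\{r=\mathrm{const}\}$, and let $\beta$ and $\gamma$ be minus the two radial
ones. In \cite{DKY}, these are estimated through a chain of conditional bounds,
with separate barrier arguments and four forms of the equation for $\alpha$.

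We observe instead that, for any negatively curved metric of this type,
$\alpha$ is an average of the values that $\beta$ and $\gamma$ take closer to
the core. So the largest and the smallest curvature are always attained by
$\beta$ or $\gamma$, and at such a point the one troublesome term in the
evolution equation has the right sign. A single argument gives both the upper
and the lower bound. The average is an integrated Bianchi identity; the
differential form of that identity also appears in \cite{DKY}.

For existence, we use $f$ as the radial coordinate, as Oliynyk and Woolgar
\cite{OW} and Angenent, Caputo, and Knopf \cite{ACK} do for Ricci flow. We then
borrow a standard device from equivariant problems and regard the unknowns as
radial functions in two more dimensions. The core becomes an ordinary interior
point of a ball in $\mathbb R^4$, and the curvature bounds control the
lower-order terms. The derivative estimates of \cite[Theorem 3]{DKY} are then
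not needed.

\section{Basic equations and boundary conditions}\label{Setup}

Put $a=f_s/f$ and $b=g_s/g$. The principal sectional curvatures are
$-\alpha,-\beta,-\gamma$, where
\[
\alpha=ab,\qquad \beta=g_{ss}/g,\qquad \gamma=f_{ss}/f .
\]
These are smooth even functions of $s$. At the core,
\begin{equation}\label{core}
b=0,\qquad \alpha=\beta,\qquad a\phi_s\to\phi_{ss}
\quad\text{for every smooth even }\phi .
\end{equation}
Differentiating $fg\alpha=f_sg_s$ once and twice gives
\begin{align}
\alpha_s&=a(\beta-\alpha)+b(\gamma-\alpha),\label{bianchi}\\
\alpha_{ss}&=a\beta_s+b\gamma_s-2(a+b)\alpha_s+2\beta\gamma-2\alpha^2 .
\label{bianchi2}
\end{align}

For these metrics, \textsc{xcf} is the system
\begin{equation}\label{xcf}
f_t=\alpha\gamma f,\qquad g_t=\alpha\beta g,\qquad h_t=\beta\gamma h .
\end{equation}
By a \emph{solution} on $[0,T)$ we mean a family of rotationally symmetric
metrics that is smooth and satisfies \eqref{xcf} on $M\times(0,T)$, and that
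tends to its initial value $G_0$ in $C^2$ as $t\to0$. The maximum principle
arguments of \cite{DKY} also use smoothness for $t>0$.

Away from the core, every formula remains true when $(f,a,\gamma)$ is exchanged
with $(g,b,\beta)$. Define
\[
A=(\alpha\gamma)_s+a\gamma(\alpha-\beta)=\alpha\gamma_s+b\gamma(\gamma-\alpha),
\]
where the two expressions agree by \eqref{bianchi}, and let $B$ be obtained from
$A$ by this exchange. Since
$\partial_t\partial_s=\partial_s\partial_t-\beta\gamma\,\partial_s$, we have
$(f_s)_t=fA$ and $(g_s)_t=gB$. Therefore
\begin{equation}\label{first}
\begin{aligned}
\alpha_t&=bA+aB-\alpha^2(\beta+\gamma),\\
\beta_t&=B_s+bB-\beta^2(\alpha+\gamma),\\
\gamma_t&=A_s+aA-\gamma^2(\alpha+\beta).
\end{aligned}
\end{equation}
The last two identities of the next lemma are also found in \cite{DKY}.

\begin{lemma}
Every solution satisfies
\begin{align}
\alpha_t&=a(\alpha\beta)_s+b(\alpha\gamma)_s-2\alpha\beta\gamma,\label{a1}\\
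\alpha_t&=\alpha\alpha_{ss}+[\alpha_s+3\alpha(a+b)]\alpha_s
+2\alpha^3-4\alpha\beta\gamma,\label{a2}\\
\gamma_t&=\alpha\gamma_{ss}+[a\beta+b(3\gamma-2\alpha)]\gamma_s
+2b^2\gamma(\alpha-\gamma)-2\alpha\beta\gamma.\label{g2}
\end{align}
\end{lemma}

\begin{proof}
The first expressions for $A$ and $B$ turn \eqref{first} into \eqref{a1}. To get
\eqref{a2}, expand \eqref{a1}, and eliminate $a\beta_s+b\gamma_s$ by
\eqref{bianchi2} and $a\beta+b\gamma$ by \eqref{bianchi}. The second expression
for $A$, with $b_s=\beta-b^2$ and \eqref{bianchi}, gives
\[
A_s+aA=\alpha\gamma_{ss}+[a\beta+b(3\gamma-2\alpha)]\gamma_s-b\gamma\alpha_s
+(\alpha+\beta-b^2)\gamma(\gamma-\alpha).
\]
Substituting $b\alpha_s=\alpha(\beta-\alpha)+b^2(\gamma-\alpha)$ yields
\eqref{g2}.
\end{proof}

The boundary condition of \cite{DKY} prescribes $f$, $g$, and $h$:
\begin{equation}\label{dir}
G(t)=\sqrt{1+4t}\;G_0\quad\text{at every point of }\partial M .
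\end{equation}
By \eqref{xcf}, this forces $\alpha\gamma=\alpha\beta=\beta\gamma=(1+4t)^{-1}$
on $\partial M$, and hence
\begin{equation}\label{iso}
\alpha=\beta=\gamma\quad\text{on }\partial M .
\end{equation}
We work with the weaker condition \eqref{iso}. For a negatively curved solution,
it says exactly that $G(t)$ is some multiple of $G_0$ along $\partial M$. If
$\bar\alpha(t)$ denotes the common value in \eqref{iso}, then \eqref{dir} is
the further requirement that $\bar\alpha=(1+4t)^{-1/2}$.

\section{Summary of results}\label{Summary}

\subsection{Long-time existence and uniqueness}

\begin{theorem}\label{exist}
Let $G_0$ be a smooth, negatively curved, rotationally symmetric metric that has
constant curvature near $\partial M$. Then \eqref{xcf}, \eqref{iso} has a unique
solution starting at $G_0$. It exists for all time and is smooth on
$M\times[0,\infty)$.
\end{theorem}

For the original boundary condition, the situation is as follows.

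\begin{theorem}\label{over}
Consider the problem \eqref{xcf}, \eqref{dir}.
\begin{enumerate}
\item If $G_0$ is as in Theorem \ref{exist} and there is a solution on some time
interval, then it is unique and extends to a solution for all time.
\item Every $2\pi$-metric is a $C^2$ limit of $2\pi$-metrics for which there is
no solution on any time interval.
\end{enumerate}
\end{theorem}

\subsection{Curvature estimates}

Let $K_0$ and $L_0$ be the largest and smallest values taken by
$\alpha,\beta,\gamma$ at $t=0$.

\begin{theorem}\label{curv}
Suppose that a solution satisfies \eqref{iso}, as it does if it satisfies
\eqref{dir}, and that $L_0>0$. Then, for as long as it exists,
\[
L_0e^{-2K_0^2t}\le\alpha,\beta,\gamma\le K_0
\qquad\text{and}\qquad
\alpha\ge\frac{L_0}{1+4K_0L_0t}.
\]
In particular, the sectional curvature stays negative.
\end{theorem}

This contains all five parts of \cite[Theorem 5]{DKY}, where the exponent is
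$-4K_0^2t$. Finally, the Chow--Hamilton functional is
\[
J=\int_M\Bigl(\frac{\alpha+\beta+\gamma}{3}-(\alpha\beta\gamma)^{1/3}\Bigr)\,dV .
\]

\begin{theorem}\label{mono}
Under the hypotheses of Theorem \ref{curv}, $dJ/dt\le0$.
\end{theorem}

\section{Collected proofs}\label{Proofs}

The proofs of Theorems \ref{curv} and \ref{mono}, in \S\ref{pfcurv} and
\S\ref{pfmono}, depend only on \S\ref{Setup} and may be read first. We use
Theorem \ref{curv} in \S\ref{pfexist}.

\subsection{Proofs of long-time existence and uniqueness}\label{pfexist}

Let $\Omega$ be the unit ball in $\mathbb R^4$, and let $\ell(t)$ be the value
of $f$ on $\partial M$. Negative curvature implies $f_s\ge1$. So we may regard
smooth even functions of $s$ as smooth radial functions of $y\in\overline\Omega$,
where $|y|=f/\ell$. Let $\nabla$ and $\Delta$ be the Euclidean operators in $y$,
and let $E=y\cdot\nabla=f\partial_f=a^{-1}\partial_s$. Define $W$, $\psi$,
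$\chi$, and $D$ by
\[
W=f_s^2=1+f^2\psi,\qquad \chi=\psi-\alpha,\qquad D=\alpha W/\ell^2 .
\]
From $\gamma=dW/d(f^2)$, $b/a=\alpha f^2/W$, and \eqref{bianchi}, we get
\begin{equation}\label{dict}
\gamma=\psi+\tfrac12E\psi,\qquad
\beta=\alpha+E\alpha-\frac{\alpha f^2}{W}(\gamma-\alpha),\qquad
E\log g=\frac{\alpha f^2}{W}.
\end{equation}
Thus \eqref{iso} is equivalent to the linear conditions
\begin{equation}\label{bc}
E\alpha=0,\qquad E\chi+2\chi=0\qquad\text{on }\partial\Omega .
\end{equation}

\begin{lemma}\label{reduce}
A negatively curved solution of \eqref{xcf}, \eqref{iso} satisfies, with time
derivatives taken at fixed $y$,
\begin{equation}\label{sys}
\begin{aligned}
\partial_t\alpha&=D\Delta\alpha+\frac D\alpha|\nabla\alpha|^2
+(3\alpha^2+\bar\alpha^2)E\alpha+2\alpha^3-4\alpha\beta\gamma,\\
\partial_t\psi&=D\Delta\psi+\bar\alpha^2E\psi-2\alpha^2\gamma,\\
\ell'&=\bar\alpha^2\ell .
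\end{aligned}
\end{equation}
Conversely, define $\beta$ and $\gamma$ by \eqref{dict}. Then a smooth radial
solution of \eqref{bc}, \eqref{sys} with $\alpha,W,\ell>0$, whose initial value
comes from $G_0$, comes from exactly one solution of \eqref{xcf}, \eqref{iso}
starting at $G_0$.
\end{lemma}

\begin{proof}
The equation for $\ell$ is immediate, and it gives
$\partial_t|_y=\partial_t|_r+(\bar\alpha^2-\alpha\gamma)E$. For radial $\phi$,
\[
\alpha(\phi_{ss}+3a\phi_s)=D\Delta\phi+\alpha\gamma E\phi,\qquad
b\phi_s=\alpha E\phi .
\]
These turn \eqref{a2} into the first equation. For the second, we have
$W_t=2f^2aA$ at fixed $r$, and \eqref{dict} gives
$2\alpha a\gamma_s=D\Delta\psi$. So at fixed $r$,
\[
\psi_t=2aA-2\alpha\gamma\psi=D\Delta\psi+\alpha\gamma E\psi-2\alpha^2\gamma .
\]

For the converse, define $g$ by the last equation of \eqref{dict} and by
$g_t=\alpha^2g$ at the core, starting from $G_0$. The metric
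$f^2d\mu^2+g^2d\lambda^2+W^{-1}df^2$ is smooth, and its curvatures are
$-\alpha,-\beta,-\gamma$. Pull it back by the solution $f(r,t)$ of the
\textsc{ode} $f_t=\alpha\gamma f$, again starting from $G_0$. This \textsc{ode}
preserves the core and the boundary $f=\ell(t)$. All these choices are forced by
\eqref{xcf}, which proves uniqueness.

Let $\epsilon=h_t/h-\beta\gamma$ and $\delta=g_t/g-\alpha\beta$. If these errors
are retained in the computations above, they add $-2a^2\epsilon$ to the equation
for $\psi$ and $a\delta_s-2\alpha\epsilon$ to the equation for $\alpha$. Hence
$\epsilon=0$ and $\delta_s=0$. Since $\delta=0$ at the core, \eqref{xcf} holds.
\end{proof}

We need three standard facts about parabolic equations. Fix $q>6$, and let
$C^{k+\theta}$ denote the parabolic H\"older spaces. On $\Omega\times(0,T)$ we
have $W^{2,1}_q\subset C^{1+\theta}$ for some $\theta\in(0,1)$.

\smallskip\noindent
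(P1) \emph{Linear theory} \cite[Theorem 2.1]{DHP}, \cite[Chapter IV]{LSU}. Let
$D$ be positive and continuous on $\overline\Omega\times[0,T]$, let $c\ge0$, and
let $F\in L^q$. The problem $\phi_t-D\Delta\phi=F$, with $E\phi+c\phi=0$ on
$\partial\Omega$ and a smooth initial value satisfying this condition, has a
unique solution in $W^{2,1}_q$. If $D,F\in C^{k+\theta}$ and the compatibility
conditions at $\partial\Omega\times\{0\}$ hold, then $\phi\in C^{k+2+\theta}$.
For $k=0$, no further compatibility is required.

\smallskip\noindent
(P2) \emph{H\"older estimate.} Let $D$ lie between positive constants, and let
$\phi$ be smooth and radial on $\overline\Omega\times(0,T)$. If $\phi$, $E\phi$,
and $\phi_t-D\Delta\phi$ are bounded, then $\phi$ is uniformly H\"older
continuous on $\overline\Omega\times[T/2,T)$. In the interior this is the
Krylov--Safonov estimate \cite{KS}. Near $\partial\Omega$ it is the Neumann
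version \cite[Theorem 6]{CM}, applied in the variable $|y|$.

\smallskip\noindent
(P3) \emph{Quasilinear theory} \cite[Theorem 2.1]{KPW},
\cite[\S\S5.1--5.2]{PS}. Let $X_1\subset X_0$ be densely embedded Banach spaces,
and let $V$ be open in $X_*=(X_0,X_1)_{1-1/q,q}$. Suppose that
$(\mathcal A,\mathcal F)\colon V\to\mathcal L(X_1,X_0)\times X_0$ is real
analytic and that each $\mathcal A(U)$ has maximal $L^q$-regularity. Then each
point of $V$ has a neighborhood and a time $\tau>0$ such that
$U'=\mathcal A(U)U+\mathcal F(U)$ has, for each initial value in that
neighborhood, a unique solution in
\[
\mathbb E_\tau=W^{1,q}(0,\tau;X_0)\cap L^q(0,\tau;X_1)\subset C([0,\tau];X_*).
\]
The solution depends continuously on its initial value, and it is a real
analytic function of $t>0$ with values in $X_1$.

\smallskip
We apply (P3) to $U=(\alpha,\chi,\ell)$. Take
$X_0=L^q_{\rm rad}(\Omega)^2\times\mathbb R$, and let $X_1$ be the subspace of
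$W^{2,q}_{\rm rad}(\Omega)^2\times\mathbb R$ defined by \eqref{bc}. Then
$X_*\subset C^1(\overline\Omega)^2\times\mathbb R$. Let
$V=\{\alpha,W,\ell>0\}$. The system \eqref{sys} has the required form, with
$\mathcal A(U)=(D\Delta,D\Delta,0)$. Maximal regularity holds by (P1).
Analyticity holds because $D$ and the lower-order terms are polynomials in $y$,
$U$, $\nabla U$, $\bar\alpha$, $1/W$, and $1/\ell$.

\begin{lemma}\label{reg}
Let $G$ solve \eqref{xcf}, \eqref{iso} on $[0,T)$, where $T<\infty$ and $G_0$ is
smooth and negatively curved. Then $U\in\mathbb E_T$ and $U(T)\in V$.
\end{lemma}

\begin{proof}
By Theorem \ref{curv}, $\alpha,\beta,\gamma$ lie between positive constants. So
does $\psi=f^{-2}\int_0^f\gamma\,d(f^2)$, and hence so do $\ell$, $W$, and $D$.
By \eqref{dict}, $E\psi$ and $E\alpha$ are bounded. Now \eqref{sys} shows that
$(\partial_t-D\Delta)\phi$ is bounded for $\phi=\psi$, and also for
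$\phi=\alpha^2$, where the terms in $|\nabla\alpha|^2$ cancel. By (P2), $D$
extends continuously to $\overline\Omega\times[0,T]$.

By (P1), the linear Neumann problem satisfied by $\alpha^2$ has a solution in
$W^{2,1}_q$, and this solution is $\alpha^2$ by the maximum principle. Thus
$\alpha\in W^{2,1}_q$, and $\nabla\alpha$ is bounded. It follows that
$(\partial_t-D\Delta)\chi$ is bounded, so $\chi\in W^{2,1}_q$ in the same way.
The lower bounds for $\alpha,W,\ell$ give $U(T)\in V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
By (P3), the system \eqref{bc}, \eqref{sys} has a solution $U$ on a maximal
interval $[0,T)$. Near $\partial M$, the metric $G_0$ has constant curvature
$-k$, so $\sqrt{1+4k^2t}\,G_0$ solves \eqref{xcf}, \eqref{iso} there. Hence the
compatibility conditions of all orders hold. Starting from $U\in C^{1+\theta}$
and applying (P1) repeatedly, we find that $U$ is smooth on
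$\overline\Omega\times[0,T)$. Lemma \ref{reduce} then gives a smooth solution
$G$. If $T$ were finite, Lemma \ref{reg} and (P3) would continue $U$ past $T$.
So $T=\infty$. Any other solution gives the same $U$, by Lemma \ref{reg} and
(P3), and so equals $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{over}]
(1) A solution of \eqref{xcf}, \eqref{dir} satisfies \eqref{iso}, so it agrees
with the solution of Theorem \ref{exist}. The function $\bar\alpha$ of the
latter is analytic on $(0,\infty)$ by (P3), and equals $(1+4t)^{-1/2}$ for small
$t$. So it does for all $t$, and \eqref{dir} holds for all $t$.

(2) Let $(\alpha_0,\psi_0,\ell_0)$ come from a $2\pi$-metric. Near
$\partial\Omega$ we have $\alpha_0=1$ and $W=f^2$. Choose a smooth radial
function $\zeta$, small in $C^1$ and supported in this collar, that equals
$\varepsilon(1-|y|)^2$ near $\partial\Omega$, where $\varepsilon>0$. Since
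$\zeta$ and $\nabla\zeta$ vanish on $\partial\Omega$, cutting off gives smooth
radial functions $\zeta_n$ that vanish near $\partial\Omega$ and converge to
$\zeta$ in $W^{2,q}$. By \eqref{dict}, the data
$(\alpha_0+\zeta_n,\psi_0,\ell_0)$, with the boundary value of $g$ unchanged,
define $2\pi$-metrics $G_n$ that are $C^2$-close to the given one. They have the
same radius as the given metric and the same curvature near the core, so the
additional normalizations made in \cite{DKY} are unaffected.

Suppose that \eqref{xcf}, \eqref{dir} were solvable for infinitely many $G_n$.
By (1), these solutions would have $\bar\alpha=(1+4t)^{-1/2}$ for all $t$. By
continuous dependence, the solution of \eqref{bc}, \eqref{sys} with data
$(\alpha_0+\zeta,\psi_0,\ell_0)$ would have the same $\bar\alpha$ for small $t$,
so that $\bar\alpha'(0)=-2$. But this solution is $C^{2+\theta}$ up to $t=0$, by
(P1). On $\partial\Omega\times\{0\}$ it has $\alpha=\beta=\gamma=D=1$ and
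$\nabla\alpha=0$, so \eqref{sys} gives
\[
\bar\alpha'(0)=\Delta\zeta-2=2\varepsilon-2 .
\]
This contradiction shows that there is no solution starting at $G_n$ when $n$
is large.
\end{proof}

\subsection{Proofs of curvature estimates}\label{pfcurv}

\begin{lemma}\label{avg}
Suppose a rotationally symmetric metric is negatively curved and satisfies
\eqref{iso}. Then the largest value of $\alpha,\beta,\gamma$ on $M$ is attained
by $\beta$ or $\gamma$ at a point of $M\setminus\partial M$. The same is true of
the smallest value.
\end{lemma}

\begin{proof}
Since $f$ and $g$ are strictly convex, $a$ and $b$ are positive for $s>0$. Both
$f_sg_s$ and $fg$ vanish at the core, so for $\sigma>0$,
\[
\alpha(\sigma)=\frac{f_sg_s}{fg}(\sigma)
=\frac{\int_0^\sigma(a\beta+b\gamma)\,fg\,ds}{\int_0^\sigma(a+b)\,fg\,ds}.
\]
Thus if $\alpha(\sigma)$ is the largest or the smallest value, then $\beta$ and
$\gamma$ take that value throughout $[0,\sigma]$. It remains only to recall that
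$\alpha=\beta$ at the core and $\alpha=\beta=\gamma$ on $\partial M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curv}]
We work on the largest interval $[0,T')$ on which the curvature is negative. The
lower bound will show that this is the whole interval of existence. Let $K(t)$
and $L(t)$ be the largest and smallest values of $\alpha,\beta,\gamma$, and let
$m(t)=\min\alpha$. These functions are continuous, and locally Lipschitz for
$t>0$. At almost every time, the derivative of each can be computed at
\emph{any} point where the extremum is attained, because the two graphs touch
there. (This device is Hamilton's \cite{Ham}.)

Choose a point for $K$ as in Lemma \ref{avg}. We claim that, at this point,
\[
K'\le-2\alpha\beta\gamma .
\]
If $K=\gamma$, then $\gamma_s=0$, $\gamma_{ss}\le0$, and $\alpha\le\gamma$, so
the claim follows from \eqref{g2}. This includes the core, where
$a\beta\gamma_s$ becomes $\beta\gamma_{ss}\le0$. If $K=\beta$ away from the
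core, the argument is symmetric. If $K=\beta$ at the core, then $\alpha\beta$
attains its maximum $K^2$ there, and \eqref{core} and \eqref{a1} give
\[
\beta_t=\alpha_t=(\alpha\beta)_{ss}-2\alpha\beta\gamma\le-2\alpha\beta\gamma .
\]
This proves the claim, and hence $K\le K_0$. At a point chosen for $L$, every
inequality is reversed, so $L'\ge-2\alpha\beta\gamma\ge-2K_0^2L$. Hence
$L\ge L_0e^{-2K_0^2t}$.

Finally, consider a minimum point of $\alpha$. There $\alpha_s=0$; on
$\partial M$ this follows from \eqref{bianchi} and \eqref{iso}. Consequently
$\alpha_{ss}\ge0$. Moreover, one of $\beta,\gamma$ is at most $\alpha$, by
\eqref{bianchi} or \eqref{core}. So \eqref{a2} gives
$m'\ge-4\alpha\beta\gamma\ge-4K_0m^2$, that is, $(1/m)'\le4K_0$. The last
estimate follows by integration.
\end{proof}

\subsection{Integral monotonicity}\label{pfmono}

The following is the computation of \cite{CH}, reduced to one variable by
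\eqref{first}.

\begin{proof}[Proof of Theorem \ref{mono}]
Put
\[
\rho=(\alpha\beta\gamma)^{1/3},\qquad
\Sigma=\alpha\beta+\beta\gamma+\gamma\alpha,\qquad
\xi=\frac{A}{\alpha\gamma},\qquad \eta=\frac{B}{\alpha\beta}.
\]
By \eqref{bianchi}, $\xi+\eta=3\rho_s/\rho$. Let $j=\alpha+\beta+\gamma-3\rho$.
Since $\partial_t\,dV=\Sigma\,dV$,
\[
3J'=\int_M\Bigl[\Bigl(1-\frac\rho\alpha\Bigr)\alpha_t
+\Bigl(1-\frac\rho\beta\Bigr)\beta_t
+\Bigl(1-\frac\rho\gamma\Bigr)\gamma_t+j\Sigma\Bigr]dV .
\]
Substitute \eqref{first}. The terms free of $A$ and $B$ add up to
$3\rho^3-\rho\Sigma$. In the terms containing $A$, write $A_s+aA=(fA)_s/f$ and
integrate by parts, using $dV=fg\,ds\,d\mu\,d\lambda$. The boundary term
$(1-\rho/\gamma)fgA$ vanishes at the core because $f=0$, and on $\partial M$
because $\rho=\gamma$. What remains is
\[
\int_MA\Bigl[\Bigl(\frac\rho\gamma\Bigr)_s
+b\rho\Bigl(\frac1\gamma-\frac1\alpha\Bigr)\Bigr]dV
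=\int_M\alpha\rho\,\xi\Bigl(\frac{\rho_s}{\rho}-\xi\Bigr)dV .
\]
The terms containing $B$ give the same integral with $\eta$ in place of $\xi$.
Therefore
\[
3J'=-\int_M\rho\Bigl[\alpha\Bigl(\xi^2+\eta^2-\tfrac13(\xi+\eta)^2\Bigr)
+\Sigma-3\rho^2\Bigr]dV .
\]
This is nonpositive, since $(\xi+\eta)^2\le2(\xi^2+\eta^2)$ and
$\Sigma\ge3\rho^2$.
\end{proof}

\end{document}
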